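\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{Which universal products admit a Schoenberg correspondence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any number of faces and states, we characterize the universal products for which Schoenberg correspondence holds: they arise from positive products by a state preserving change of coordinates. Gerhold's sufficient condition, positivity, is not necessary in general, but it is necessary for products which factorize on words of length two. We also show that positivity is equivalent to four elementary identities for the highest coefficients. In particular, the exceptional products of Gerhold \& Var\v{s}o are positive.
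\end{abstract}

\maketitle

\section{Introduction}

A \emph{Schoenberg correspondence} identifies the generators of convolution semigroups of states with the conditionally positive functionals. For $*$-bialgebras it is due to Sch\"urmann \cite{Sch85}. On a dual semigroup, convolution depends on a notion of independence, encoded in a \emph{universal product} \cite{BGS05}, and so does the validity of the correspondence. Sch\"urmann \& Vo{\ss} \cite{SV14} established it for Muraki's five products. The most general result we know of is Gerhold's \cite[Theorem 5.9]{G}. It says that for the $m$-$d$-universal products of Manzel \& Sch\"urmann \cite{MS17}, which have $m$ faces and $d$ states,
\[\text{positive}\implies\text{half positive}\implies\text{Schoenberg}.\]
In \cite[Problem 5.10]{G} he asks whether the non-positive products derived from c-bifreeness are half positive or Schoenberg and, if not, whether the implications can be reversed.

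Positivity itself can be hard to verify. Gerhold \& Var\v{s}o \cite{GV24} found necessary conditions for $d=1$ and derived a list which contains every positive symmetric two-faced product. Most entries have operator models, by work of Gerhold, Hasebe \& Ulrich \cite{GHU23}. For four \emph{exceptional} entries, positivity and Schoenberg correspondence were left open in \cite{GV24,G}.

We settle these questions by giving necessary and sufficient conditions, for all $m$ and $d$ and without assuming symmetry. Our main result, Theorem~\ref{main}, states that
\begin{align*}
\text{positive}&\iff\text{half positive}\iff\text{Schoenberg and normalized}\iff\text{regular},\\
\text{Schoenberg}&\iff\text{positive up to a state preserving gauge}.
\end{align*}
Here \emph{normalized} means that mixed moments of length two within one face factorize, \emph{regular} refers to four identities for the highest coefficients, and a \emph{gauge} is a natural triangular change of coordinates on functionals. It follows that Gerhold's first implication can be reversed and the second cannot, that the c-bifree family is not Schoenberg, and that the exceptional products are positive.

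Section~\ref{s:coef} sets up a calculus of highest coefficients. In Section~\ref{s:reg} we derive commutation relations for regular products, and in Section~\ref{s:pos} we conclude that these products are positive. Section~\ref{s:sch} extracts necessary conditions from the Schoenberg property. The main theorem is proved in Section~\ref{s:main} and applied in Section~\ref{s:app}.

Two ideas carry the proofs. First, associativity forces the creation operators of a regular product to be partial isometries with commuting range projections. An inner product space spanned by positive ranges of commuting projections is positive, so no operator model has to be guessed. Second, exponentials for a primitive comultiplication only see averages of highest coefficients over all orders of the blocks. Adjoining one iterated integral yields a differently weighted average, and the two averages together determine every coefficient.

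\section{Universal products and highest coefficients}\label{s:coef}

We work in the setting of \cite{G}. Algebras are complex and need not be unital. An \emph{$m$-faced algebra} is a free product $A=A^1\sqcup\dots\sqcup A^m$; homomorphisms and involutions respect the faces. A \emph{functional} is a linear map $\varphi=(\varphi^{(1)},\dots,\varphi^{(d)})\colon A\to\mathbb C^d$. A \emph{universal product} assigns to functionals $\varphi_i$ on $A_i$ a functional $\varphi_1\odot\varphi_2$ on $A_1\sqcup A_2$ which extends both. It is associative and compatible with composition by homomorphisms.

A functional on a $*$-algebra is a \emph{state} if the unital extensions of its components to the unitization are positive. It is a \emph{generating functional} if it is hermitian and $\varphi^{(k)}(a^*a)\ge0$ for all $a\in A$ and all $k$. (In \cite{G} both terms carry the adjective ``restricted''.) On a dual semigroup $(B,\Lambda)$ one has the convolution $\varphi_1\star\varphi_2=(\varphi_1\odot\varphi_2)\circ\Lambda$ and an exponential $\exp_\odot$. By \cite[Lemma 2.1, Corollaries 4.4 and 4.6]{G}, pointwise on $B$,
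\begin{equation}\label{lim}
\varphi_N=\psi/N+O(N^{-2})\quad\implies\quad\varphi_N^{\star N}\to\exp_\odot\psi .
\end{equation}

\begin{definition}
A universal product is
\begin{itemize}
\item \emph{positive} if products of states are states,
\item \emph{half positive} if all powers $\varphi^{\odot n}$ of every state are states,
\item \emph{Schoenberg} if $\exp_\odot\psi$ is a state for every generating functional $\psi$ on an $m$-faced dual semigroup with involution,
\item \emph{normalized} if $(\varphi_1\odot\varphi_2)^{(k)}(ab)=\varphi_1^{(k)}(a)\varphi_2^{(k)}(b)$ for all $k,f$ and all $a\in A_1^f$, $b\in A_2^f$.
\end{itemize}
\end{definition}

A \emph{pattern} consists of \emph{legs} $1,\dots,n$ with faces $f_1,\dots,f_n$, a partition of the legs into blocks, and a \emph{decoration} of each block $\beta$. A decoration is a \emph{type} $t(\beta)\in\{1,\dots,d\}$ together with a linear order of $\beta$, its \emph{reading order}. We write $a_\beta$ for the product of the $a_\ell$, $\ell\in\beta$, in reading order, and $\varphi(\sigma)=\prod_{\beta\in\sigma}\varphi^{(t(\beta))}(a_\beta)$. A pattern is \emph{right-ordered} if every block is read from left to right.

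A \emph{diagram} is a pattern with a linear order $<$ on its set of blocks. Blocks are \emph{adjacent} if they are consecutive for $<$. The words \emph{neighbouring}, \emph{left}, \emph{right}, \emph{first} and \emph{last} always refer to positions of legs; thus the last block is the one containing $n$. The mirror image $\pi^*$ reverses the legs and the reading orders, and keeps faces, types and $<$.

The structure theorem \cite[Theorem 4.2]{MS17} provides unique universal constants such that, for $a_\ell\in A_{b(\ell)}^{f_\ell}$,
\begin{equation}\label{struct}
(\varphi_1\odot\dots\odot\varphi_\nu)^{(k)}(a_1\cdots a_n)=\sum_\sigma C_k(b;\sigma)\prod_{\beta\in\sigma}\varphi_{b(\beta)}^{(t(\beta))}(a_\beta).
\end{equation}
The sum runs over the patterns on whose blocks $b$ is constant. The \emph{highest coefficient} of a diagram $\pi$ is $\alpha_k(\pi)=C_k(b;\pi)$, where $b$ numbers the blocks increasingly. We put $\alpha_k(\emptyset)=1$. On the free algebra generated by letters $x_\ell$, $\ell\in\beta$, let $\psi_\beta^{(t(\beta))}(x_\beta)=1$, and let all other values of $\psi_\beta$ on monomials be $0$. Then
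\begin{equation}\label{high}
\alpha_k(\pi)=\Bigl(\bigodot_{\beta\in\pi}\psi_\beta\Bigr)^{(k)}(x_1\cdots x_n).
\end{equation}
For one block, $\alpha_k$ is $1$ if the block is right-ordered of type $k$, and $0$ otherwise.

Let $M$ be a decorated union of blocks which are consecutive for $<$. We write $\pi_M$ for the diagram in which $M$ replaces these blocks. We write $\pi|M$ for the diagram formed by these blocks, with the legs arranged in the reading order of $M$.

\begin{lemma}\label{rules}
For adjacent blocks $\beta,\beta'$ put $\mu_k(\pi)=\sum_M\alpha_k(\pi_M)\,\alpha_{t(M)}(\pi|M)$, summed over the decorations $M$ of $\beta\cup\beta'$. Every universal product obeys the following rules.
\begin{description}
\item[Fusion] If $\ell,\ell+1$ have the same face and block, then $\alpha_k(\pi)=0$ unless $\ell+1$ is read directly after $\ell$. In that case the two legs may be fused into one.
\item[Exchange] $\alpha_k(\pi)-\mu_k(\pi)$ is the same for $\beta<\beta'$ and for $\beta'<\beta$.
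\item[Merging] If a leg of $\beta$ and a leg of $\beta'$ are neighbours and have the same face, then $\alpha_k(\pi)=\mu_k(\pi)$.
\end{description}
\end{lemma}

\begin{proof}
Neighbouring letters from the same face of the same algebra can be treated as one letter in \eqref{struct}. This gives fusion. Next, expand \eqref{high} by \eqref{struct}, regarding $\chi=\psi_\beta\odot\psi_{\beta'}$ as one factor. On a monomial without repetitions, $\chi$ vanishes unless the letters form $\beta$, $\beta'$ or $\beta\cup\beta'$. The patterns with the block $\beta\cup\beta'$ contribute $\mu_k(\pi)$. What remains is one constant $C_k(b;\pi)$ with $b(\beta)=b(\beta')$. It does not involve the order of $\beta$ and $\beta'$, and in the situation of the merging rule it is $0$ by the first sentence.
\end{proof}

Fusion and merging go back to Speicher \cite{Spe97} and Muraki \cite{Mur13}; for several faces see \cite[Theorem 5.3]{GV24}. Exchange is a coefficient form of the cumulant Lie bracket of \cite{MS17}.

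\begin{observation}\label{exp}
Let $B$ be a free $*$-algebra whose generators are primitive, i.e., $\Lambda x=\iota_1x+\iota_2x$, where $\iota_1,\iota_2\colon B\to B\sqcup B$ are the embeddings. For a word $w$,
\[(\exp_\odot\psi)^{(k)}(w)=\sum_\pi\frac{\alpha_k(\pi)\,\psi(\pi)}{|\pi|!},\]
where $\pi$ runs over the diagrams on the letters of $w$ and $|\pi|$ is the number of blocks. Indeed, expand $(\psi/N)^{\star N}$ by \eqref{struct}. A pattern with $\nu$ blocks carries the factor $N^{-\nu}$. There are $\binom N\nu$ maps $b$ which induce a given strict order of the blocks, and $O(N^{\nu-1})$ maps which identify two blocks. The constants only depend on the order type of $b$, so \eqref{lim} gives the formula.

We may adjoin a generator $y$ with $\Lambda y=\iota_1y+\iota_2y+\iota_1(x)\iota_2(x')$, where $x,x'$ are primitive generators in the face of $y$. Iterating $\Lambda$ gives $\sum_i\iota_iy+\sum_{i<j}\iota_i(x)\iota_j(x')$. Suppose that $\psi$ vanishes on monomials containing $y$ or $y^*$. Then the formula persists if each $y$ is replaced by $xx'$ and the block of this $x$ is required to be strictly smaller than that of this $x'$, and correspondingly for $y^*$. Using $\iota_2(x)\iota_1(x')$ reverses the inequality.
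\end{observation}

\section{Regular products}\label{s:reg}

\begin{definition}
A universal product is \emph{regular} if for all $k$:
\begin{enumerate}[label=(C\arabic*)]
\item $\alpha_k(\pi)=0$ unless $\pi$ is right-ordered and its last block has type $k$;
\item $\alpha_k(\pi^*)=\overline{\alpha_k(\pi)}$;
\item $\alpha_k(\pi)$ does not depend on the face of the last leg;
\item the coefficient $\alpha_k$ of two singletons of type $k$ does not depend on $<$, and it is $1$ if their faces agree.
\end{enumerate}
It is \emph{almost regular} if (C3) is only required when the last block is not a singleton.
\end{definition}

For such products we only consider right-ordered diagrams, and we write $\pi_{M,t}$ if $M$ receives the type $t$. The \emph{last two blocks} are those whose rightmost legs lie furthest to the right. A diagram is \emph{irreducible} if it is not a concatenation of two nonempty diagrams. By (C2), every statement has a mirror version.

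\begin{observation}\label{obs}
Let $\odot$ be almost regular.
\begin{enumerate}
\item \emph{Trimming.} By (C3) and fusion, a run of legs of one block at either end of a diagram may be replaced by its innermost leg.
\item \emph{Separated blocks.} Let a diagram have two blocks, one entirely left of the other. By trimming, $\alpha_t$ does not depend on $<$ and vanishes unless both types are $t$. If both are $t$, then $\alpha_t=1$ provided the faces at the junction agree or $\odot$ is regular. Consequently, in any diagram, adjacent separated blocks can be exchanged at no cost. By merging, a block may also be \emph{split} at a doubled leg into two adjacent blocks of its type.
\item \emph{End rule.} Let the last two blocks be adjacent, with union $M$. If $\odot$ is regular or $\pi$ is irreducible, then
\[\alpha_k(\pi)=\alpha_k(\pi_{M,k})\,\alpha_k(\pi|M).\]
To see this, replace the final run of the last block of $\pi$, in all three diagrams, by one leg in the face of the preceding leg. Then merge and use (C1).
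\item If $\odot$ is regular and the last block $Z$ is an interval, then $\alpha_k(\pi)=\delta_{k,t(Z)}\alpha_k(\pi\setminus Z)$. Indeed, by (2) we may move $Z$ so that (3) applies.
\end{enumerate}
\end{observation}

Until the end of Section~\ref{s:pos}, $\odot$ is regular. After doubling singletons, we write diagrams as words. A leg of block $i$ in face $f$ is written $a_i^f$ if it is leftmost in its block, $c_i^f$ if it is rightmost, and $n_i^f$ otherwise; in the last case it is a \emph{middle leg}. We omit the faces of the first and last leg.

Fix $k$ and two blocks $x,y$ with given types and order. For $p=(j,f)$ with $\{j,\bar\jmath\}=\{x,y\}$ put $n_p=n_j^f$, $v_p=c_j^fc_{\bar\jmath}$ and $v_p^*=a_{\bar\jmath}a_j^f$. Define
\[G(p,p')=\alpha_k(v_p^*v_{p'}),\qquad p\sim p'\iff G(p,p')\ne0 .\]

\begin{lemma}\label{two}\leavevmode
\begin{enumerate}
\item The relation $\sim$ is symmetric and transitive, and $|G|$ takes only the values $0$ and $1$. The coefficient $\alpha_k(v_{p_0}^*n_{p_1}\cdots n_{p_\nu}v_{p_{\nu+1}})$ equals $G(p_0,p_{\nu+1})$ if $p_0\sim p_1\sim\dots\sim p_{\nu+1}$, and $0$ otherwise.
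\item Given the order of $x,y$ and $p=(y,g)$, the relation $p\sim p$ holds for at most one choice of the two types.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p_\nu=(j,f)$. Split $j$ at $n_{p_\nu}$, placing its right part between its left part and $\bar\jmath$ in the order. The end rule splits off the factor $G(p_\nu,p_{\nu+1})$, which vanishes unless $t(\bar\jmath)=k$. By trimming and induction, the coefficient is $\prod_iG(p_i,p_{i+1})$. The matrix $G$ is hermitian by (C2). It remains to prove
\begin{equation}\label{trans}
\Gamma:=G(p,p')G(p',p'')\neq0\quad\implies\quad G(p,p'')=\Gamma .
\end{equation}
Indeed, $p\sim p'$ then gives $G(p,p)=|G(p,p')|^2$, and a second application gives $G(p,p)=1$.

Let $h,f,g$ be the faces of $p,p',p''$. Up to mirroring and renaming, their blocks are $(x,y,y)$, $(y,x,y)$ or $(y,y,y)$. Add a block $z$ of type $t(y)$ such that $y$ lies between $x$ and $z$. In each case we evaluate one diagram twice, by the end rule and by merging $y$ with $z$. In the first two cases $\Gamma\ne0$ forces all types to be $k$.
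\[
\begin{array}{c|c|c|c}
\text{case}&\text{diagram}&\text{end rule}&\text{merging}\\\hline
(x,y,y)&a_z\,a_y^h\,a_x^h\,n_z^f\,c_z^g\,c_y^g\,c_x&\Gamma\,G(p,p'')&\Gamma^2\\
(y,x,y)&a_x\,a_y^h\,a_z^h\,n_x^f\,c_z^g\,c_y^g\,c_x&\Gamma^2&\Gamma\,G(p,p'')\\
(y,y,y)&a_x\,a_y^h\,a_z^h\,n_z^f\,c_z^g\,c_y^g\,c_x&\Gamma\,G(p,p'')&\Gamma\,G'(p,p')G'(p',p'')
\end{array}
\]
Here $G'$ is defined like $G$, with $k$ and both types equal to $t(y)$. Omitting $n_z^f$ from the third diagram gives $G(p,p'')^2=G(p,p'')G'(p,p'')$ for all faces $h,g$. So $G'=G$ on those entries with blocks $(y,y)$ where $G\ne0$, and the last table entry is $\Gamma^2$. This proves \eqref{trans}.

(2) We need $t(x)=k$. Suppose that two types $t(y)\neq t(z)$ work, and order $x,y,z$ as before. The coefficient of $a_xa_z^gc_z^ga_y^gc_y^gc_x$ is $1$ by the end rule, and $0$ by merging $y$ with $z$.
\end{proof}

\begin{lemma}\label{local}
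Let the legs $\ell,\ell+1$ of $\pi$ have faces $f,g$ and be \emph{covered}, i.e., some block has legs both left of $\ell$ and right of $\ell+1$. Let $\pi'$ arise by interchanging the two legs, each keeping its face and block.
\begin{enumerate}
\item If both are middle legs, then $\alpha_k(\pi)=\alpha_k(\pi')$.
\item Let $\ell\in X$ and $\ell+1\in Z\ne X$, where $X$ has a leg right of $\ell+1$ and $Z$ has a leg left of $\ell$. Then $\alpha_k(\pi)=\varepsilon\,\alpha_k(\pi')$, where $\varepsilon\in\{0,1\}$ only depends on $k,f,g$ and on whether $X<Z$.
\item If $Z=\{\ell,\ell+1\}$ is the greatest block for $<$, then $\alpha_k(\pi)=\kappa\,\alpha_k(\pi\setminus Z)$, where $\kappa$ only depends on $k,f,g,t(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{At most two blocks.} Claim (3) follows by trimming. In (1), either both legs lie in a run at one end, where faces are irrelevant, or after trimming they are two of the $n_{p_i}$ in Lemma~\ref{two}(1), whose order is irrelevant.

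For (2) put $p=(X,f)$ and $p'=(Z,g)$. Let $\varepsilon=1$ if $p\sim p'$ holds when both types are $k$, and $\varepsilon=0$ otherwise. Since the legs are covered, at least one is a middle leg. After trimming, the passage from $\pi$ to $\pi'$ is therefore one of
\[n_pn_{p'}\mapsto n_{p'}n_p,\qquad n_pv_{p'}\mapsto v_{p'},\qquad v_p^*n_{p'}\mapsto v_p^*.\]
If both types are $k$, Lemma~\ref{two}(1) gives the claim. Otherwise $G(p,p')=0$ by (C1) and its mirror version, so $\alpha_k(\pi)=0$. In the first case also $\alpha_k(\pi')=0$. In the second, $\varepsilon\alpha_k(\pi')\ne0$ would give $p'\sim p'$ for two choices of types, contrary to Lemma~\ref{two}(2). The third case mirrors the second.

\emph{At least three blocks.} We prove the claims in turn, by induction on the number of blocks and for all $k$ at once. Let $D(\pi)$ be the difference of the two sides.

(1) An exchange alters $\alpha_k(\pi)$ by a combination of products $\alpha_k(\pi_{M,t})\alpha_t(\pi|M)$. Each factor has fewer blocks, and either contains $\ell,\ell+1$ as middle legs or contains at most one of them. So it is the same for $\pi$ and $\pi'$, and $D$ does not depend on $<$. The last two blocks of $\pi$ and $\pi'$ coincide. Make them adjacent; the end rule and the same argument give $D=0$.

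(2) Let $M$ be the union of an adjacent pair other than $\{X,Z\}$. Then $\pi|M=\pi'|M$, and $\pi_{M,t}$ satisfies the hypotheses with the same $\varepsilon$. Hence $D$ is unchanged by every reordering which keeps the relative order of $X$ and $Z$. Again $\pi$ and $\pi'$ have the same last two blocks, and we make them adjacent. If they are not $\{X,Z\}$, the end rule and induction give $D=0$.

Otherwise apply the end rule with $M=X\cup Z$. By (1), $\alpha_k(\pi_{M,k})=\alpha_k(\pi'_{M,k})$. The legs are still covered in $\pi|M$: if $Z$ does not cover them, it ends at $\ell+1$, so only $X$ has legs further right and $X$ must be the covering block. The two-block case now gives $D=0$.

(3) As in (2), $D$ does not depend on the order of the blocks other than $Z$. A covering block occurs on both sides of $Z$, so on one side at least two blocks occur. These sides being symmetric, say the last two blocks differ from $Z$. Make them adjacent, apply the end rule to $\pi$ and to $\pi\setminus Z$, and use induction.
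\end{proof}

\section{Positivity}\label{s:pos}

We build a Fock space from the coefficients of pair partitions, as is customary for generalized Brownian motions \cite{GM02}. Let $J$ be a finite linearly ordered set of \emph{particles}, each with a type. Let $\mathcal A_J$ be the free unital $*$-algebra on generators $c_i^f$, where $i\in J$ and $1\le f\le m$. Put $a_i^f=(c_i^f)^*$.

A word is \emph{balanced} if for each $i$ the letters with index $i$ read $(ac)(ac)\cdots(ac)$. These successive pairs are the blocks of a diagram, typed and ordered like their particles. Pairs of the same particle are separated, so their mutual order does not matter. Let $F_k$ be the linear form on $\mathcal A_J$ which is $\alpha_k$ on balanced words and $0$ on all other words.

\begin{theorem}\label{fock}
$F_k(w^*w)\ge0$ for all $w\in\mathcal A_J$.
\end{theorem}

\begin{proof}
The form $\langle v,w\rangle=F_k(v^*w)$ is hermitian by (C2). Let $H$ be the quotient of $\mathcal A_J$ by its radical, which is a left ideal, and let $\Omega$ be the class of $1$. A word vanishes in $H$ unless the letters of each particle read $c,a,c,\dots$ from the right. Call a particle \emph{open} in such a word if it occurs an odd number of times. Then $H$ is the orthogonal sum of the nondegenerate spaces $H_S$ spanned by the words with set of open particles $S$.

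For $i\in S$ consider the selfadjoint operator $n_i^f=c_i^fa_i^f$ on $H_S$. By Observation~\ref{obs}(2), inserting it between $v^*$ and $w$ amounts to adding a middle leg to the open block of $i$. Fusion gives $n_i^fc_i^f=c_i^f$, so $n_i^f$ is idempotent with range $c_i^fH_{S\setminus i}$. By Lemma~\ref{local}(1), all these idempotents commute.

Let $K_S\subset H_S$ be spanned by the words consisting of $c$'s only. We claim that $a_i^fK_S\subset K_{S\setminus i}$ for $i\in S$, which implies $H_S=K_S$. We use induction on $|S|$ and consider $a_i^fc_z^gw$, where $w\in K_{S\setminus z}$ is such a word. Each identity below is checked by multiplying on the left with an arbitrary word and applying $F_k$.
\begin{itemize}
\item $i\ne z$, $|S|\ge3$. The two legs are covered. So $a_i^fc_z^gw=\varepsilon\, c_z^ga_i^fw$ by Lemma~\ref{local}(2), and induction applies.
\item $i\neq z$, $|S|=2$. The block of $a_i^f$ is separated from all blocks except that of $c_z^g$, so we can make these two adjacent. The end rule gives $a_i^fc_z^gw=\alpha_k(a_za_i^fc_z^gc_i)\,c_z^g\Omega$.
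\item $i=z$, $|S|=1$. The vector is $\delta_{k,t(z)}\Omega$ by Observation~\ref{obs}(4).
\item $i=z$, $|S|\ge2$. Move the block $a_z^fc_z^g$ to the top of the order by exchanges, and then remove it by Lemma~\ref{local}(3). Passing a block which does not cover it costs nothing. Passing the open block of $j\in S\setminus z$ produces a term in which the two legs are middle legs of that block. By trimming, its factor $\kappa_j$ only depends on $f,g,t(j),t(z)$. Thus
\[a_z^fc_z^gw=\kappa w+\sum_{j\in S,\ j>z}\kappa_j\,n_j^fn_j^gw,\]
which lies in $K_{S\setminus z}$ by induction.
\end{itemize}

Finally, we show by induction that $H_S$ is positive. This is clear for $H_\emptyset=\mathbb C\Omega$. Let $S\neq\emptyset$. The operator $P=a_i^fc_i^f$ on $H_{S\setminus i}$ is a selfadjoint idempotent, so $\langle c_i^fw,c_i^fw\rangle=\langle Pw,Pw\rangle\ge0$. Hence the range of each $n_i^f$ is positive. These ranges span $H_S=K_S$. The space $H_S$ is the orthogonal sum of the joint eigenspaces of the $n_i^f$. The joint kernel is orthogonal to all ranges and therefore zero. Every other joint eigenspace lies in one of the ranges.
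\end{proof}

Let $E$ be a finite set of typed labels in which every type occurs. Let $B_E$ be the free $*$-algebra on primitive generators $c_e^f$ of face $f$, $e\in E$, with adjoints $a_e^f$. Put $\psi^{(t(e))}(a_e^fc_e^g)=1$ for all $e,f,g$, and let all other values on monomials be $0$. This is a generating functional. We call $\gamma_E=\exp_\odot\psi$ a \emph{Gaussian}.

\begin{lemma}\label{gauss}\leavevmode
\begin{enumerate}
\item $\gamma_E\odot\gamma_E$, and hence $\gamma_E$, is a state.
\item Let $\varphi$ be a state on $A$, let $b_i\in A^{f_i}$ be finitely many elements, and let $\nu\in\mathbb N$. If $E$ has enough labels of each type, there are $b_i'\in B_E^{f_i}$ whose $*$-moments of order at most $\nu$ under $\gamma_E$ agree with those of the $b_i$ under $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order $J=\{1,\dots,2N\}\times E$ lexicographically. Map $B_E\sqcup B_E$ to $\mathcal A_J$ by sending $c_e^f$ to $N^{-1/2}\sum_jc^f_{(j,e)}$, where $j\le N$ for the first copy and $j>N$ for the second. By Theorem~\ref{fock}, $(F_1,\dots,F_d)$ pulls back to a state. Compare it with $(\psi/N)^{\star N}\odot(\psi/N)^{\star N}$ on a word of length $n$. Both values are $N^{-n/2}$ times a sum of bounded terms indexed by $(j_1,\dots,j_n)$. Terms in which some index occurs exactly once vanish. Terms in which every index occurs exactly twice agree, by (C1). The others contribute $O(1/N)$. By \eqref{lim} and \eqref{struct}, the states converge to $\gamma_E\odot\gamma_E$.

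(2) We work in the GNS representation of $\gamma_E^{(k)}$, with cyclic vector $\Omega$, and use Observation~\ref{exp}. Second moments show that $a_e^f\Omega=0$ and that $\xi_e=c_e^f\Omega$ does not depend on $f$. They also show that the $\xi_e$ with $t(e)=k$ are orthonormal and the others vanish. For $t(e')=k$ we have $\|a_e^f\xi_{e'}\|^2=\delta_{e,e'}=\langle\Omega,a_e^f\xi_{e'}\rangle$, so $a_e^f\xi_{e'}=\delta_{e,e'}\Omega$. Let $V_k$ be the span of $\Omega$ and the $\xi_e$.

For each type $t$ choose a label $e_t$ of that type and put
\[P_t^f=\Bigl(1-\sum_ec_e^fa_e^f\Bigr)a_{e_t}^fc_{e_t}^f\Bigl(1-\sum_ec_e^fa_e^f\Bigr)\in B_E^f.\]
This selfadjoint element acts on $V_k$ as $\delta_{t,k}|\Omega\rangle\langle\Omega|$. For $e,e'$ of type $t$, the elements $P_t^f$, $c_e^fP_t^f$, $P_t^fa_{e'}^f$ and $c_e^fP_t^fa_{e'}^f$ therefore act as the matrix units on $V_t$, and as zero on $V_k$ for $k\neq t$. So every element of $\bigoplus_k\operatorname{End}V_k$ is realized in every face, compatibly with adjoints.

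It remains to realize the given moments by matrices. Compress the GNS representation of each $\varphi^{(k)}$ to the span of the words of length at most $\nu$ in the $b_i,b_i^*$, and pad with zeros.
\end{proof}

\begin{corollary}\label{regpos}
Regular products are positive.
\end{corollary}

\begin{proof}
By \eqref{struct}, a value $(\varphi_1\odot\varphi_2)(w^*w)$, with $w$ in the unitization, involves finitely many $*$-moments. For states $\varphi_1,\varphi_2$ it thus equals some $(\gamma_E\odot\gamma_E)(w'^*w')\geq 0$.
\end{proof}

\section{Consequences of the Schoenberg property}\label{s:sch}

\begin{theorem}\label{necessary}
Let $\odot$ be Schoenberg. Then (C1) and (C2) hold, and (C3) holds whenever the last block is not a singleton. The coefficient $\alpha_k$ of two singletons of type $k$ does not depend on $<$. If both have face $f$, it is a real number $q_{k,f}\ge1$.
\end{theorem}

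\begin{proof}
For a pattern $\pi$, let $\Sigma_k(\pi)$ be the sum of $\alpha_k(\pi)$ over all orders of the blocks. Let $z\pi$ arise by prefixing a singleton $z$ of type $u$ and face $f_1$. Let $\Sigma^u_k(\pi)$ be the sum of $\alpha_k(z\pi)$ over the orders in which $z$ is smaller than the first block of $\pi$.

\emph{Step 1: the sums satisfy (C1) and the restricted (C3).} We adapt the Cauchy--Schwarz arguments used for positive products in \cite{Mur13,MS17,GV24}. Take primitive generators $x_1,\dots,x_n,z$ of faces $f_1,\dots,f_n,f_1$ and a further one, $x_n'$, of any face. Adjoin $y$ with $\Lambda y=\iota_1y+\iota_2y+\iota_1(z)\iota_2(x_1)$.

For a block $\beta$ read as $\ell_1,\dots,\ell_\nu$, take an orthonormal basis $e_1,\dots,e_\nu=e_0$ of $\mathbb C^\nu$. Represent $x_{\ell_j}$ by $|e_{j-1}\rangle\langle e_j|$, $x_n'$ like $x_n$, and all other generators by $0$. Let $\omega_\beta$ be the vector state of $e_0$. Treat $z$ as one more block, and let $\psi^{(t)}$ be the sum of the $\omega_\beta$ of type $t$. Then $\psi$ is a generating functional, so $\Phi=\exp_\odot\psi$ is a state. By Observation~\ref{exp},
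\begin{equation}\label{sums}
\Phi^{(k)}(x_1\cdots x_n)=\frac{\Sigma_k(\pi)}{|\pi|!},\qquad\Phi^{(k)}(yx_2\cdots x_n)=\frac{\Sigma_k^u(\pi)}{(|\pi|+1)!}.
\end{equation}

Suppose that $\ell_{j+1}<\ell_j=:\ell$ in some block, and put $v=x_\ell\cdots x_n$. In a diagram on $v^*v$ on which $\psi$ does not vanish, $x_\ell$ must be read directly before a letter with range $\mathbb Ce_j$. Since $x_{\ell_{j+1}}$ does not occur, this letter is $x_\ell^*$. But $x_\ell^*$ is the left neighbour of $x_\ell$, so the coefficient vanishes by fusion. Thus $\Phi^{(k)}(v^*v)=0$. As $\ell\ge2$, both sums vanish by Cauchy--Schwarz.

Now let $\pi$ be right-ordered, with a last block that is not a singleton. For $v\in\operatorname{span}(x_n,x_n')$ we have $\psi(v)=0$, hence $\Phi^{(k)}(v^*v)=\psi^{(k)}(v^*v)$. This vanishes for $v=x_n-x_n'$, so the sums do not depend on $f_n$. It vanishes for $v=x_n$ if the type of the last block is not $k$, and then so do the sums. The latter conclusion extends to singletons by doubling the leg.

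The family $\alpha_k^\dagger(\pi)=\overline{\alpha_k(\pi^*)}$ also obeys Lemma~\ref{rules}. Since $\Phi$ is hermitian, evaluating the adjoints of the words in \eqref{sums} shows that $\alpha^\dagger$ has the same sums as $\alpha$.

\emph{Step 2: recovering $\alpha$ from the sums.} Fix $k$ and $f=f_1$, and let $z$ have type $k$. For a single block $X$, the coefficient $\alpha_t(zX)$ with $z<X$ is $\Sigma_t^k(X)$. By Step 1 and fusion, it vanishes unless $X$ is right-ordered of type $t$, and is then a number $r_t$ independent of $X$. Put $r=r_k$. For two singletons of type $k$ and face $f$, the coefficient $\alpha_k$ is thus $r$ if the left one is smaller. Since $\alpha^\dagger$ has the same sums, it is $s=\bar r$ for the other order.

Take a selfadjoint primitive generator $x$ of face $f$ with $\psi^{(k)}(x)=1$ and all other values on monomials $0$. This is a generating functional, and positivity of the variance of $x$ under $\exp_\odot\psi$ gives $q:=\operatorname{Re}r\ge1$. In particular $r\ne0$.

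Consider two blocks $X\ni1$ and $Y$, with the decoration of $Y$ fixed. Let $\eta_1$ and $\eta_2$ be the coefficients $\alpha_k$ for $X<Y$ and $Y<X$, viewed as functions of the decoration of $X$. For decorations $\theta,\theta'$ of $X$, form the following two-block diagram: arrange the legs of $X$ in the reading order of $\theta$, insert $z$ directly before leg $1$, decorate $X$ by $\theta'$, and let $z<X$. Call its coefficient $\alpha_{t(\theta)}$ the matrix entry $R(\theta',\theta)$.

By merging and fusion, inserting $z$ directly before leg $1$ and directly below $X$ applies $R$ to the coefficients of any diagram containing $X$. If we do this twice and merge the two singletons instead, we find $R^2=rR$.

In $\Sigma_k^k$, the orders $z<X<Y$ and $Y<z<X$ contribute $R\eta_1$ and $R\eta_2$. Exchanging $X$ and $Y$ shows that $z<Y<X$ contributes $R\eta_1-r(\eta_1-\eta_2)$. With $\Sigma_k=\eta_1+\eta_2$ we get $\Sigma_k^k=(R+r)\Sigma_k+(R-2r)\eta_1$. Since $(R+r)(R-2r)=-2r^2$,
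\[\eta_1=-\frac{R+r}{2r^2}\bigl(\Sigma_k^k-(R+r)\Sigma_k\bigr),\qquad\eta_2=\Sigma_k-\eta_1 .\]
On functions supported on right-ordered decorations, $R$ is multiplication by $r_{t(X)}$. So two-block coefficients inherit (C1) and the restricted (C3) from the sums. They are also determined by the sums, so $\alpha=\alpha^\dagger$ on two blocks, which is (C2).

For three or more blocks we use induction. The exchange rule expresses the difference of the coefficients for two orders through products $\alpha_k(\pi_M)\alpha_{t(M)}(\pi|M)$ of coefficients with fewer blocks. These products satisfy (C1), (C2) and the restricted (C3). So does the sum $\Sigma_k$ over all orders, and hence so does each coefficient.

\emph{Step 3: two singletons.} Take selfadjoint primitive generators $x,x'$ of faces $f,g$, and $y$ with $\Lambda y=\iota_1y+\iota_2y+\iota_2(x)\iota_1(x)$. Let $\psi^{(k)}(x)=\psi^{(k)}(x')=1$, let all other values on monomials be $0$, and put $\Phi=(\exp_\odot\psi)^{(k)}$. Only diagrams of singletons of type $k$ contribute; we name their legs $a,b,c,e$ from the left. Let $Q^+$ and $Q^-$ be the coefficients of $x'x$ for $a<b$ and $b<a$.

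For $x'y$ we sum over the orders with $c<b$. By merging, $a<c<b$ gives $sQ^+$ and $c<b<a$ gives $sQ^-$. Exchanging $a$ and $b$ in the latter, and trimming, $c<a<b$ gives $sQ^-+s(Q^+-Q^-)=sQ^+$.

For $y^*y$ we sum over the six orders with $a<b$ and $e<c$. Repeated merging gives $r^2s$ for $a<b<e<c$ and $e<a<b<c$, and $rs^2$ for $e<c<a<b$ and $a<e<c<b$. Exchanging $b$ and $c$ in the last and the second of these alters the value by $\pm(r-s)rs$. So $a<e<b<c$ gives $r^2s$ and $e<a<c<b$ gives $rs^2$. Altogether,
\[\Phi(x'x)=\frac{Q^++Q^-}2,\qquad\Phi(x'y)=\frac{s(2Q^++Q^-)}6,\qquad\Phi(y^*y)=\frac{q|r|^2}4 .\]
The same formulas hold with $x,r,s$ in place of $x',Q^+,Q^-$. Cauchy--Schwarz for $\Phi(xy)$ now reads $|3q+i\operatorname{Im}r|^2\le9q^2$, so $r=s=q$. It follows that $v=y-\frac q2x$ satisfies $\Phi(v^*v)=0$. Therefore $0=\Phi(x'v)=\frac q{12}(Q^+-Q^-)$.
\end{proof}

\section{Gauges and the main theorem}\label{s:main}

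An $m$-faced algebra is the direct sum of the spaces $A^{f_1}\otimes\dots\otimes A^{f_n}$ with $f_1\ne f_2\ne\dots\ne f_n$. So a functional can be prescribed on such \emph{alternating} words.

\begin{definition}
A \emph{gauge} is a transformation $T$ of functionals which is given on alternating words by
\[(T\varphi)^{(k)}(a_1\cdots a_n)=\lambda_{k,f_1}\lambda_{k,f_n}\sum_\sigma\tau_k(\sigma)\varphi(\sigma).\]
Here $\sigma$ runs over the right-ordered patterns, and $\lambda_{k,f}>0$ and $\tau_k(\sigma)\in\mathbb C$ are universal constants with $\tau_k(\sigma)=\delta_{k,t}$ if $\sigma$ is one block of type $t$. The \emph{linear part} $L$ of $T$ retains only the one-block term. We call $T$ \emph{state preserving} if it maps states to states.
\end{definition}

A gauge commutes with composition by homomorphisms, and it is bijective because it is triangular with respect to word length. It therefore carries a universal product $\odot$ to the universal product
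\[\varphi_1\odot^T\varphi_2=T(T^{-1}\varphi_1\odot T^{-1}\varphi_2).\]
Applying \eqref{lim} to $T(\psi/N)=L\psi/N+O(N^{-2})$ yields
\begin{equation}\label{gaugeexp}
\exp_{\odot^T}(L\psi)=T(\exp_\odot\psi).
\end{equation}
Both $L$ and $L^{-1}$ preserve generating functionals. Indeed, they preserve hermitian functionals, and $(L\psi)^{(k)}(a^*a)=\psi^{(k)}(\tilde a^*\tilde a)$, where $a\mapsto\tilde a$ multiplies the words ending in face $f$ by $\lambda_{k,f}$.

\begin{lemma}\label{gauge}
Every almost regular product is of the form $\odot_0^T$, where $\odot_0$ is regular and $T$ is a gauge with $L=\mathrm{id}$.
\end{lemma}

\begin{proof}
Let $\odot$ be the given product, with coefficients $\alpha$. We first extend the end rule. Let $\rho$ be irreducible. Suppose that the blocks meeting some final segment of the legs are consecutive for $<$, that their union is $U$, and that $\rho|U$ is irreducible. Then
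\begin{equation}\label{collapse}
\alpha_k(\rho)=\alpha_k(\rho_{U,k})\,\alpha_k(\rho|U).
\end{equation}
This is (C1) if $U$ is one block. Otherwise we use induction on the number of blocks in $U$. An exchange within $U$ alters both sides equally, so we may assume that the last two blocks are adjacent. Then we apply the end rule to $\rho$ and to $\rho|U$.

For a right-ordered diagram with irreducible components $\pi_1,\dots,\pi_\nu$, put $\alpha_k'(\pi)=\prod_j\alpha_k(\pi_j)$. Put $\alpha'_k=0$ on all other diagrams. This family satisfies (C1)--(C4), since a final singleton is a component of its own. It obeys fusion. It also obeys exchange, with the two-block factors $\alpha_t(\pi|M)$ of $\odot$: within a component this is the rule for $\alpha$, and blocks of different components are separated.

Let $\ell\in\beta$ and $\ell+1\in\beta'\ne\beta$ have the same face, and put $M=\beta\cup\beta'$. Call an order \emph{suitable} if it lists first the other blocks lying entirely left of $\ell$, then $\beta$, then $\beta'$, then the rest. For suitable orders we claim
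\begin{equation}\label{merge'}
\alpha'_k(\pi)=\sum_t\alpha_k'(\pi_{M,t})\,\alpha_t(\pi|M).
\end{equation}
If $\beta,\beta'$ lie in one component, this is merging for $\alpha$. Otherwise $\beta$ is the last block of a component $\pi_j$, and $\beta'$ is the first block of $\pi_{j+1}$. If their types differ, both sides vanish. If both have type $t$, only the summand $t$ remains, and $\alpha_t(\pi|M)=1$. In $\pi_{M,t}$ the two components form one component $\rho$. Apply \eqref{collapse} to the blocks meeting the legs of $\pi_{j+1}$, and trim. This gives $\alpha_k(\rho)=\alpha_k(\pi_j)\alpha_k(\pi_{j+1})$, both sides being $0$ if $t\ne k$. So \eqref{merge'} holds.

Define $\tau$ by recursion on the number of blocks from
\begin{equation}\label{tau}
\alpha_k(\pi)=\sum_{\sigma\ge\pi}\tau_k(\sigma)\prod_{U\in\sigma}\alpha'_{t(U)}(\pi|U).
\end{equation}
Here $\sigma$ runs over the right-ordered patterns whose blocks are unions of blocks of $\pi$. The terms with the same blocks as $\pi$ add up to $\tau_k(\pi)$. We check three properties by induction.
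\begin{itemize}
\item $\tau_k(\pi)$ does not depend on $<$, so the recursion makes sense. An exchange alters the left side by $\sum_t\alpha_k(\pi_{M,t})\Delta_t$, where $\Delta_t$ is the difference of the two-block factors. By exchange for $\alpha'$ and \eqref{tau} for $\pi_{M,t}$, the terms in which $M$ lies in one block of $\sigma$ change by the same amount. The other terms with fewer blocks than $\pi$ do not change.
\item $\tau$ obeys fusion, because $\alpha$ and $\alpha'$ do.
\item $\tau_k(\pi)=0$ if two neighbouring legs of the same face lie in different blocks. Choose a suitable order; it stays suitable on each $\pi|U$ with $U\supset M$. By induction, the only terms besides $\tau_k(\pi)$ have $M$ inside one block of $\sigma$. By \eqref{merge'} and \eqref{tau} they add up to $\sum_t\alpha_k(\pi_{M,t})\alpha_t(\pi|M)=\alpha_k(\pi)$.
\end{itemize}
Let $T$ be the gauge with these $\tau$ and all $\lambda_{k,f}=1$. By the last two properties, its formula holds for all words, alternating or not.

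Define $\odot_0$ by $\odot=\odot_0^T$. On monomials without repetitions, $T\psi_\beta=\psi_\beta$. Hence \eqref{high} shows that the highest coefficients of $\odot_0$ satisfy \eqref{tau} in place of $\alpha'$, for all diagrams $\pi$. The one-block terms of \eqref{tau} add up to $\alpha_k'(\pi)$, so these equations determine $\alpha'$ recursively. Thus $\odot_0$ has the coefficients $\alpha'$ and is regular.
\end{proof}

\begin{lemma}\label{rigid}
A state preserving gauge with $L=\mathrm{id}$ is the identity.
\end{lemma}

\begin{proof}
Let $V_k$ be finite-dimensional Hilbert spaces with unit vectors $\Omega_k$. Let every face of $A$ be a copy of $\bigoplus_k\operatorname{End}V_k$, and let $\varphi^{(k)}$ be the vector state of $\Omega_k$. The state $(T\varphi)^{(k)}$ agrees with $\varphi^{(k)}$ on each face. So for each $f$ there is an isometry $W_f$ from $V_k$ to its GNS space which maps $\Omega_k$ to the cyclic vector and intertwines the actions of face $f$.

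For $\xi\perp\Omega_k$ let $b^f$ be the copy of $|\xi\rangle\langle\Omega_k|$ in face $f$. Since $\varphi(b^g)=0$,
\[\langle W_f\xi,W_g\xi\rangle=(T\varphi)^{(k)}\bigl((b^f)^*b^g\bigr)=\varphi^{(k)}\bigl((b^f)^*b^g\bigr)=\|\xi\|^2.\]
Thus all $W_f$ coincide, and $T\varphi=\varphi$. By naturality, $T$ fixes every functional whose components are vector states of finite-dimensional representations.

Given a right-ordered pattern $\sigma$ with alternating faces and at least two blocks, let $\varphi^{(t)}$ be the average of the states $\omega_\beta$ of Section~\ref{s:sch} over its blocks of type $t$, or $0$ if there are none. Evaluating $T\varphi=\varphi$ at $x_1\cdots x_n$ gives $\tau_k(\sigma)=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\odot$ be an $m$-$d$-universal product.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\odot$ is Schoenberg if and only if $\odot=\odot_0^T$ for a positive universal product $\odot_0$ and a state preserving gauge $T$.
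\item The following are equivalent: $\odot$ is positive; $\odot$ is half positive; $\odot$ is Schoenberg and normalized; $\odot$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
(A) Positive products are Schoenberg by \cite[Theorem 5.9]{G}. Since $L^{-1}$ preserves generating functionals, \eqref{gaugeexp} proves sufficiency.

Conversely, let $\odot$ be Schoenberg. Let $L$ be the linear gauge with $\lambda_{k,f}=q_{k,f}^{-1/2}$, and write $\odot=\odot_1^L$. By \eqref{high}, the coefficients of $\odot_1$ are
\[\frac{\alpha_k(\pi)}{\lambda_{k,f_1}\lambda_{k,f_n}}\prod_{\beta\in\pi}\lambda_{t(\beta),f_{\min\beta}}\lambda_{t(\beta),f_{\max\beta}}.\]
If $\alpha_k(\pi)\ne0$, the first and last block have type $k$, so the denominator cancels the two outermost factors. Theorem~\ref{necessary} now shows that $\odot_1$ is almost regular. By Lemma~\ref{gauge}, $\odot=\odot_0^T$ with $\odot_0$ regular and $T$ a gauge with linear part $L$. By Corollary~\ref{regpos}, $\odot_0$ is positive.

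By \eqref{gaugeexp}, $T$ maps the Gaussians of $\odot_0$ to states. For any state $\varphi$, a value $(T\varphi)(w^*w)$ involves finitely many $*$-moments. By Lemma~\ref{gauss}(2) it equals some $(T\gamma_E)(w'^*w')\ge0$. So $T$ is state preserving.

(B) Positive products are half positive. Conversely, given states $\varphi_i$ on $A_i$, their componentwise tensor product is a state $\varphi$ on $A_1\sqcup A_2$, and $\varphi_1\odot\varphi_2$ is a restriction of $\varphi\odot\varphi$.

A positive product is Schoenberg by \cite{G}. It is also normalized (cf.\ \cite{BGS05}): by \eqref{struct} it suffices to consider free generators $a,b$ and functionals whose components are $*$-characters, and then $b-\varphi_2^{(k)}(b)$ has variance zero, so Cauchy--Schwarz applies.

If $\odot$ is Schoenberg and normalized, then all $q_{k,f}=1$. The gauge constructed in (A) is then the identity by Lemma~\ref{rigid}, so $\odot=\odot_0$ is regular. Corollary~\ref{regpos} closes the circle.
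\end{proof}

\begin{example}\label{rescale}
For $m=1$, alternating words have length one. A gauge just multiplies $\varphi^{(k)}$ by a constant $1/q_k>0$, and it preserves states exactly if all $q_k\ge1$. So the single-faced Schoenberg products are precisely
\[\varphi_1\odot\varphi_2=q^{-1}\bigl((q\varphi_1)\odot_0(q\varphi_2)\bigr),\qquad\odot_0\text{ positive},\quad q\in[1,\infty)^d,\]
with componentwise multiplication. Such a product is positive only for $q=(1,\dots,1)$, since otherwise it is not normalized. For $d=1$, the product $\odot_0$ is one of Muraki's five \cite{Mur13}. The rescaled products themselves are known from the algebraic classification \cite{GL15}.
\end{example}

\begin{example}
For $m\ge2$, linear gauges do not suffice. Let $d=1$, and choose unit vectors $u,u_1,\dots,u_m$ in a Hilbert space $K$ with $\lambda_f=\langle u,u_f\rangle>0$. Given a state with GNS space $\mathbb C\Omega\oplus H^\circ$, let face $f$ act on $\mathbb Cu_f\oplus H^\circ\subset K\oplus H^\circ$ by the GNS representation, and by zero on the complement.

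The vector state of $u$ is $T\varphi$ for the following gauge. The constants $\tau$ vanish except on interval partitions, where they are the product of $\langle u_{f_\ell},u_{f_{\ell+1}}\rangle-1$ over the junctions $\ell,\ell+1$. So $\odot_0^T$ is Schoenberg for every positive $\odot_0$. Its coefficient for two singletons is $\langle u_f,u_g\rangle/(\lambda_f\lambda_g)$. If $u_f\neq u_g$, this differs from the value $(q_{1,f}\,q_{1,g})^{1/2}$ which a linear gauge would produce.
\end{example}

\section{Applications and outlook}\label{s:app}

Theorem~\ref{main}(B) and Example~\ref{rescale} answer the second question in \cite[Problem 5.10]{G}. The following answers the first.

\begin{corollary}
The c-bifree product, the bi-Boolean product and the bimonotone product of type I are neither half positive nor Schoenberg.
\end{corollary}

\begin{proof}
They are not positive, see \cite{GHS20} and \cite[Section 1]{G}. On a single face they restrict to the c-free, Boolean or (anti)monotone product, so they are normalized.
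\end{proof}

Now let $d=1$. Gerhold \& Var\v{s}o call a family of weights on partitions with faces \emph{admissible} if it satisfies the necessary conditions for positivity of \cite[Theorem 5.3]{GV24}. Three of these conditions are that two singletons have weight $1$, that the faces of the first and last leg are irrelevant, and that mirroring conjugates the weight. By \cite[Theorem 8.2]{GV24}, admissible weights are the highest coefficients of a symmetric universal product. That product is built from a moment-cumulant formula in which all blocks are read from left to right. It therefore satisfies (C1)--(C4), and we obtain the following.

\begin{corollary}
For every $m$, the product associated with any admissible family of weights is positive and Schoenberg. In particular this holds for the four exceptional two-faced products. Hence the list of candidates in \cite{GV24} is exactly the list of positive symmetric two-faced universal products.
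\end{corollary}

The Brownian motions of the exceptional products, which were discussed in \cite[Section 6]{G} under the assumption of positivity, thus exist. This includes the interpolation between free and tensor Brownian motion described there.

Theorem~\ref{main} gives criteria; it does not list the regular products for general $m$ and $d$. By exchange, the end rule and Lemma~\ref{two}, all highest coefficients of a regular product are determined by the finitely many matrices $G$, whose entries have modulus $0$ or $1$. What remains is a purely algebraic question.

\begin{problem}
Which families of matrices $G$ come from an associative regular product?
\end{problem}

\end{document}
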